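\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\hr}{\hat\rho}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{notation}{Notation}

\begin{document}
\title[Spectral Projection Estimates with Degenerate Trapping]{Spectral Projection Estimates on Asymptotically Conic Manifolds with Degenerate Trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Stein--Tomas spectral projection estimate, without loss and for arbitrarily narrow windows, on a class of asymptotically Euclidean manifolds whose resolvent loses a power of the frequency. The trapped geodesics are those of a closed hypersurface at which convexity degenerates to a finite order $k$. The dimension and the metric on the hypersurface are arbitrary, and no symmetry is assumed.

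The estimate holds above an explicit exponent depending on $k$ and the dimension, and this exponent is optimal. On a nonpositively curved cylinder whose curvature vanishes to order $k-2>0$ along the closed geodesic, it holds exactly when $q\geq 2k+2$.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be an asymptotically conic manifold of dimension $n\geq2$. Thus $M$ is the union of a compact set $M_0$ and of $M_\infty=[R_0,\infty)\times\partial M$, where
\[
g=dR^2+R^2g_\infty(R^{-1})
\]
for a family of metrics $g_\infty(x)$ on $\partial M$ that is smooth down to $x=0$. We call $M$ asymptotically Euclidean if each component of $(\partial M,g_\infty(0))$ is a round unit sphere. Write $P=\sqrt{-\Delta_g}$, and let $K\subset S^*M$ be the trapped set, that is, the union of the orbits of the geodesic flow that are bounded in both time directions. Put
\[
q_c=\frac{2(n+1)}{n-1},\qquad
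\mu_n(q)=\max\Big\{\frac{n-1}2\Big(\frac12-\frac1q\Big),\ n\Big(\frac12-\frac1q\Big)-\frac12\Big\}.
\]
We study the estimate
\begin{equation}\label{ST}
\|\one_{[\la,\la+\delta]}(P)\|_{L^2(M)\to L^q(M)}\lesssim\la^{\mu_n(q)}\delta^{1/2},
\qquad \la\gg1,\quad 0<\delta\leq1.
\end{equation}

On $\R^n$ with $q\geq q_c$, this is the restriction theorem of Tomas \cite{Tomas} and Stein \cite{Stein}. For $\delta=1$ it is Sogge's estimate \cite{Sogge88}, which does not depend on the global geometry. Guillarmou, Hassell and Sikora \cite{GHS} proved \eqref{ST} for $q\geq q_c$ on nontrapping asymptotically conic manifolds with $n\geq3$; see also Chen \cite{Chen}. They also showed that a generic elliptic closed geodesic destroys it for every $q>2$. It is therefore natural to ask how much trapping \eqref{ST} can tolerate.

Positive results are known for hyperbolic trapping, in parallel with the Strichartz estimates of Burq, Guillarmou and Hassell \cite{BGH}. Han \cite{Han} treated convex cocompact hyperbolic manifolds with small limit set. Huang, Sogge, Tao and Zhang \cite{HSTZ} treated negatively curved even asymptotically hyperbolic surfaces. Zhang \cite{Zhang} obtained \eqref{ST} for $6<q<\infty$ on nonpositively curved asymptotically Euclidean surfaces that are negatively curved on a large neighborhood of the trapped set. In these settings the cutoff resolvent loses only a factor $\log\la$, and the proofs in \cite{HSTZ,Zhang} recover that factor from estimates for windows of width $(\log\la)^{-1}$.

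If the curvature vanishes along a trapped geodesic, the resolvent can lose a power of $\la$, and logarithmic windows no longer help. We show that \eqref{ST} nevertheless survives, above a new critical exponent.

Let $k\geq2$ be an integer. We say that a closed hypersurface $N\subset M$ has \emph{order $k$} if it has a neighborhood $(-r_0,r_0)\times N$, with $N=\{r=0\}$, on which
\begin{equation}\label{order}
g=\alpha(r,y)^2dr^2+g_r,\qquad \partial_rg_r=r^{k-1}b_r.
\end{equation}
Here $\alpha>0$ is smooth, $g_r$ is a smooth family of metrics on $N$, and $b_r$ is a smooth family of positive definite symmetric $2$-tensors. Such a hypersurface is totally geodesic, so $S^*N\subset K$. It is a neck when $k$ is even and an inflection when $k$ is odd. We assume that
\begin{equation}\label{KN}
K=S^*N.
\end{equation}
The metric $g_0$ is arbitrary, so the flow on $K$ may be Anosov, integrable or mixed.

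For even $k$, the model example is $\R\times N$ with the metric $dr^2+(1+r^k)^{2/k}g_0$. For odd $k$, it is a rotationally symmetric metric on $\R^n$ whose warping function is increasing and has one critical point. Christianson and Wunsch \cite{CW} and Christianson and Metcalfe \cite{CM} showed that on warped products with such trapping, and with $k\geq3$, the sharp cutoff resolvent bound is
\[
\la^{-1+\kappa},\qquad \kappa=\frac{k-2}{k+2}.
\]
Christianson \cite{C} proved Strichartz estimates with loss in the same setting.

Define
\begin{equation}\label{sigma}
\sigma(q)=\mu_{n-1}(q)+\frac{k-4/q}{2(k+2)},\qquad
q(n,k)=\max\Big\{k,\ 2\,\frac{(n+2)k+2n}{(n-2)k+2n}\Big\}.
\end{equation}
Note that $\mu_1=0$. For $q>q_c$, we have $\sigma(q)\leq\mu_n(q)$ if and only if $q\geq q(n,k)$. Moreover, $q(n,2)=q_c$, $q(n,k)>q_c$ for $k\geq3$, and $q(2,k)=2k+2$.

\begin{theorem}\label{main}
Let $(M,g)$ be asymptotically conic of dimension $n\geq2$, and assume \eqref{KN} for a hypersurface $N$ of order $k$. Then, for $\chi\in C_0^\infty(M)$ and $q_c<q\leq\infty$,
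\begin{equation}\label{maineq}
\|\chi\one_{[\la,\la+\delta]}(P)\|_{L^2(M)\to L^q(M)}\lesssim\big(\la^{\mu_n(q)}+\la^{\sigma(q)}\big)\delta^{1/2},
\qquad\la\gg1,\quad0<\delta\leq1.
\end{equation}
If $M$ is asymptotically Euclidean and $q<\infty$, the cutoff $\chi$ can be removed. In that case \eqref{ST} holds whenever $q_c<q<\infty$ and $q\geq q(n,k)$.
\end{theorem}

To our knowledge, this is the first lossless estimate of the form \eqref{ST} in the presence of a polynomial resolvent loss. The loss $\la^\kappa$ can be arbitrarily close to a full power of $\la$. For $k\geq3$ the endpoint $q=q(n,k)$ is included. The next result shows that $\sigma(q)$ and $q(n,k)$ cannot be lowered.

\begin{theorem}\label{sharp}
Let $(M,g)$ be asymptotically conic. Suppose that near a closed hypersurface $N$ we have $g=\alpha^2dr^2+g_r$ with $g_r-g_0=O(r^k)$, and that $(N,g_0)$ is a circle or a round sphere. Let $2\leq q\leq\infty$, let $\chi\in C_0^\infty(M)$ equal one near $N$, and let $a\geq\mu_n(q)$. If
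\[
\|\chi\one_{[\la,\la+\delta]}(P)\|_{L^2(M)\to L^q(M)}\lesssim\la^a\delta^{1/2}
\]
for all $\la\gg1$ and $0<\delta\leq1$, then $a\geq\sigma(q)$.
\end{theorem}

In dimension two, Theorem~\ref{main} is therefore sharp for every metric to which it applies. For cylinders, this determines what becomes of \cite[Theorem 2]{Zhang} when the negativity assumption is dropped.

\begin{theorem}\label{cyl}
Let $(M,g)$ be an asymptotically Euclidean surface of nonpositive curvature, diffeomorphic to $\R\times\mathbb S^1$, and let $N$ be a simple closed geodesic. Let $k\in\{2,3,\dots,\infty\}$ be the supremum of the integers for which the curvature is $O(\operatorname{dist}(\cdot,N)^{k-2})$ near $N$. Let $2\leq q<\infty$.
\begin{enumerate}
\item If $k=2$, then \eqref{ST} holds for all $q>6$.
\item If $2<k<\infty$, then $k$ is even, and \eqref{ST} holds if and only if $q\geq2k+2$.
\item If $k=\infty$, then \eqref{ST} fails for every $q$.
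\end{enumerate}
\end{theorem}

These results do not describe all trapping compatible with \eqref{ST}. We do not treat general hyperbolic trapped sets in dimension $n\geq3$, degenerate closed geodesics that are not isolated in $K$, or the exponent $q=q_c$ when $k=2$.

The proof uses neither separation of variables nor a long-time parametrix. The latter would be needed up to times $\la^\kappa$, which is out of reach when the flow on $N$ is chaotic. Instead, we decompose dyadically in the momentum $\rho$ dual to $r$. A geodesic can keep $|\rho|\sim\vt$ for a time $T=\vt^{2/k-1}$, so the corresponding piece of a spectral cluster may have mass $T\delta$ rather than $\delta$. Two facts compensate for this. First, the piece carries a current of size $O(\delta)$ across each hypersurface $\{r=\text{const}\}$, so its mass must be spread out in $r$. Second, its small normal frequency improves Sogge's estimate by a power of $\vt$ when $q>q_c$.

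The commutant and the use of the uncertainty principle in Subsection 2.3 are adapted from \cite{CW,CM}, and a dyadic decomposition around a degenerate orbit appears in \cite{C}. The principle that angular localization improves supercritical estimates is familiar from work on eigenfunctions, for instance that of Canzani and Galkowski \cite{CG}.

Section 2 contains the $L^2$ estimates. We prove Theorem~\ref{main} in Section 3, and Theorems~\ref{sharp} and~\ref{cyl} in Section 4.

\begin{notation}
Constants in $\lesssim$, $\sim$ and $O(\cdot)$ are independent of $\la$, $\delta$, the dyadic scale $\vt$ and the slab index $j$. We write $h=\la^{-1}$ and $\jb x=(1+x^2)^{1/2}$. An unmarked norm is an $L^2$ norm, and $H_h^m$ is the semiclassical Sobolev space. We fix an even $\psi\in C_0^\infty((-1,1))$ with $0\leq\psi\leq1$ and $\psi=1$ on $[-1/2,1/2]$.
\end{notation}

\section{$L^2$ estimates}
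In this section we assume the hypotheses of Theorem~\ref{main}. Fix $u=\one_{[\la,\la+\delta]}(P)u$ with $\|u\|=1$. Then
\[
(h^2P^2-1)u=hF_0,\qquad\|F_0\|_{H_h^m}\lesssim_m\delta.
\]
Since $\delta$ may be smaller than any power of $h$, all remainders have to be measured by a local norm of $u$.

\subsection{Estimate away from the trapped set}
We regard $M_0$ as part of every set $\{R\leq R'\}$. By Cardoso and Vodev \cite[Theorem 1.1]{CV}, if $R_1$ is large and $\chi_1\in C_0^\infty(\{R>R_1-1\})$, then
\[
\|\chi_1(P^2-\tau^2\pm i0)^{-1}\chi_1\|_{L^2\to L^2}\lesssim\tau^{-1},\qquad\tau\gg1,
\]
whatever the trapping. Stone's formula then gives
\begin{equation}\label{far}
\|u\|_{L^2(R_1\leq R\leq R_1+4)}^2\lesssim\delta.
\end{equation}
We take $R_1$ so large that $\{R<R_1\}$ contains the collar in \eqref{order} and the support of the given cutoff. It suffices to prove \eqref{maineq} for a cutoff $\chi$ that equals one on $\{R\leq R_1\}$ and is supported in $\{R<R_1+1\}$. Put
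\[
Y=\|u\|_{L^2(R\leq R_1+4)},\qquad\Phi=\delta+hY^2.
\]
We will see in \eqref{Phi} that $\Phi\lesssim\delta$.

\begin{lemma}\label{away}
Let $X$ be a semiclassical pseudodifferential operator of any order whose kernel is compactly supported in $\{R<R_1+1\}^2$.
\begin{enumerate}
\item If $\WF_h(X)\cap S^*M=\emptyset$, then $\|Xu\|\lesssim\delta+hY$.
\item If $\WF_h(X)\cap K=\emptyset$, then $\|Xu\|^2\lesssim\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part is the elliptic estimate. For the second, each point of $\WF_h(X)\cap S^*M$ flows into $\{R_1+2<R<R_1+3\}$ in finite positive or negative time, without leaving $\{R<R_1+3\}$. By the elliptic estimate and propagation of singularities \cite[Appendix E]{DZ},
\[
\|Xu\|\lesssim\|u\|_{L^2(R_1\leq R\leq R_1+4)}+\delta+O(h^\infty)Y.
\]
Now use \eqref{far}.
\end{proof}

\subsection{Reduction to a background cylinder}
Let $dy$ be the volume of $g_0$, and write $dV_g=\omega\,dr\,dy$ on the collar. There we multiply functions by $\omega^{1/2}$ without changing notation, and use the measure $dr\,dy$. This changes $L^q$ norms by bounded factors. With $\hr=hD_r$, the operator $h^2P^2$ becomes $H+h^2V$, where $V$ is a smooth function and
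\[
H=\hr A(r)\hr+Q(r),\qquad A(r)=\alpha(r,\cdot)^{-2},\qquad Q(r)=h^2d_y^*\,g_r^{-1}d_y.
\]
The operators $A(r)$ and $Q(r)$ are self-adjoint on $L^2(N)$, and $Q_0:=Q(0)=-h^2\Delta_{g_0}$. By \eqref{order}, for $|r|\leq r_0/2$,
\[
Q'(r)=-r^{k-1}B(r),\qquad B(r)=h^2d_y^*\,g_r^{-1}b_rg_r^{-1}d_y\geq cQ_0.
\]
Let $\cH$ be the range of $\one_{[1/2,3/2]}(Q_0)$. The operators $A(r)$, $B(r)$ and their $r$-derivatives are bounded from $\cH$ to $L^2(N)$ uniformly in $h$. The quadratic forms of $A(r)$ and $B(r)$ on $\cH$ have a uniform positive lower bound.

Let $0<\ep<r_0/4$ be a small constant, to be fixed in Subsection 2.3. Choose $\varsigma\in C^\infty(\R)$ with $|\varsigma|\leq2$, with $\varsigma(t)=t$ for $|t|\leq1$, and with $\varsigma'(t)=0$ for $|t|\geq2$. Put $\bar r=\ep\varsigma(r/\ep)$. Our background manifold is
\[
\tilde M=\R\times N,\qquad\tilde g=\alpha(\bar r,y)^2dr^2+g_{\bar r}.
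\]
It has bounded geometry and agrees with $M$ for $|r|\leq\ep$. Let $\tilde P$ be $\sqrt{-\Delta_{\tilde g}}$, conjugated as above to act on $L^2(dr\,dy)$. Then
\[
h^2\tilde P^2=\tilde H+O(h^2)_{L^2\to L^2},\qquad\tilde H=\hr A(\bar r)\hr+Q(\bar r).
\]

We localize $u$ near $K=S^*M\cap\{r=\rho=0\}$ by setting
\[
v=\Psi u,\qquad\Psi=\psi(r/\ep)\,\psi(\hr/\ep)\,\psi(2Q_0-2)\,\psi(r/\ep).
\]
Then $v\in C_0^\infty((-\ep,\ep);\cH)$ and $\|v\|\lesssim\min(1,Y)$. For small $\ep$, the operator $\Psi$ is microlocally the identity near every point of $S^*M$ with $|r|,|\rho|<\ep/2$. Let
\[
F_1=h^{-1}[H+h^2V,\Psi]u,\quad Z=\psi(4\hr/\ep)\psi(4r/\ep),\quad Z'=\psi(16r/\ep)\psi(16\hr/\ep).
\]
Lemma~\ref{away} gives
\begin{equation}\label{F1}
\|F_1\|^2+\|(1-Z')v\|^2\lesssim\Phi,\qquad\|ZF_1\|\lesssim\delta+hY.
\end{equation}
In the last bound, the part of $ZF_1$ outside the collar is $O(h^\infty)Y$. With $F'=\Psi F_0-hVv+ZF_1$, we obtain
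\begin{equation}\label{veq}
(\tilde H-1)v=h\big(F'+(1-Z)F_1\big),\qquad\|F'\|\,\|v\|\lesssim\Phi.
\end{equation}

\subsection{Estimate on dyadic pieces}
For $0<\vt\leq1$, define
\begin{equation}\label{scales}
s=\vt^{2/k},\qquad T=s/\vt,\qquad\hbar=h/(s\vt),\qquad\Omega=\jb{r/s}^{k-1}.
\end{equation}
Fix $\vt_1\leq\ep/8$ with $\vt_1^{2/k}\leq\ep$. Let $\hbar_0>0$ be a small constant chosen below, and let $\vt_0$ be the smallest number of the form $2^{-i}\vt_1$ for which $\hbar\leq\hbar_0$. Thus $\vt_0\sim h^{k/(k+2)}$.

Write $\psi(\xi)-\psi(2\xi)=\beta_+(\xi)+\beta_-(\xi)$ with $\beta_\pm$ supported in $\pm[1/4,1]$. Then
\[
\psi(\hr/\vt_1)v=\psi(\hr/\vt_0)v+\sum_{\vt_0<\vt\leq\vt_1}\sum_\pm\beta_\pm(\hr/\vt)v,
\]
where $\vt$ runs over the numbers $2^{-i}\vt_1$. We call each term $w=\beta(\hr/\vt)v$ on the right a \emph{piece at scale $\vt$}. Here $\beta=\psi$ if $\vt=\vt_0$, and $\beta=\beta_\pm$ otherwise. We have
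\begin{equation}\label{decomp}
\chi u=\psi\Big(\frac r{2\ep}\Big)\sum_ww+X_0u,
\end{equation}
where $X_0$ satisfies the hypothesis of Lemma~\ref{away}(2).

\begin{proposition}\label{shell}
If $\ep$ and $\hbar_0$ are small enough, each piece $w$ at scale $\vt$ satisfies $(\tilde H-1)w=h(f_1+f_2)$, where
\begin{equation}\label{shelleq}
\|\Omega^{1/2}w\|^2\lesssim T\Phi,\qquad\|f_1\|\,\|w\|\lesssim\Phi,\qquad\|\Omega^{-1/2}f_2\|^2\lesssim\Phi/T.
\end{equation}
\end{proposition}

\begin{proof}
Put $x=r/s$ and $\xi=\rho/\vt$, so that $\hat\xi:=\hr/\vt=\hbar D_x$. Let $\Op$ be the $\hbar$-Weyl quantization on $\R$. We use the classes $S(m)$ of \cite[Chapter 4]{Zworski}, allowing symbols whose values are bounded operators on $\cH$, or from $\cH$ to $L^2(N)$. The composition formula and the Calder\'on--Vaillancourt theorem hold for these with constants independent of $\cH$. Recall that the remainder of order $\hbar^i$ in a composition is controlled by the classes of the $i$th derivatives occurring in the $\hbar^i$ term of the expansion.

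\smallskip
\noindent\emph{Step 1: an uncertainty inequality.}
Let $\varphi(x)=\arctan x$ if $k$ is even, and $\varphi(x)=2+\arctan x$ if $k$ is odd. With $k'=\lfloor k/2\rfloor$, define the smooth real symbols
\[
c_1=\xi\Big(\frac{2\arctan\xi}{\xi}\Big)^{1/2}\jb x^{-1},\qquad
c_2=x^{k'}\big(x^{k-1-2k'}\varphi(x)\big)^{1/2}\jb\xi^{-1},
\]
and the order function
\[
m=\jb\xi\jb x^{-2}+\jb x^{k-1}\jb\xi^{-2}.
\]
Then $c_1,c_2\in S(m^{1/2})$, and $c_1^2+c_2^2\gtrsim m$ outside any fixed neighborhood of the origin. A weighted geometric mean of the two terms of $m$ gives
\begin{equation}\label{mlower}
m\geq\jb x^{(k-5)/3}\geq\jb x^{-1}.
\end{equation}
Put
\[
\cD^2=\|\Op(c_1)v\|^2+\|\Op(c_2)v\|^2,\qquad\cN=\|\Op(m^{1/2})v\|.
\]
For small $\hbar$, ellipticity gives $\|\Op(p)v\|\lesssim\cN$ for $p\in S(m^{1/2})$, and $|\langle\Op(p)v,v\rangle|\lesssim\cN^2$ for $p\in S(m)$.

Let $\chi_0\in C_0^\infty(\R^2)$ be real and equal to one near the origin. Suppose that $p\in S(m^{1/2})$ vanishes on a fixed neighborhood of the origin, or that $p$ is $\xi\chi_0$ or $x^{k'}\chi_0$. Then $p=p_1c_1+p_2c_2$ with $p_1,p_2\in S(1)$, and so
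\begin{equation}\label{division}
\|\Op(p)v\|\lesssim\cD+\hbar\cN.
\end{equation}
Since $D_x^2+x^{2k'}$ is strictly positive, scaling gives
\[
\hbar^{k'/(k'+1)}\|z\|\lesssim\|\hat\xi z\|+\|x^{k'}z\|.
\]
Apply this to $z=\Op(\chi_0)v$. By \eqref{division}, the right side is $O(\cD+\hbar\cN)$. Using \eqref{division} also for $(1-\chi_0)m^{1/2}$, we get
\[
\cN\lesssim\cD+\hbar\cN+\|\Op(\chi_0)v\|\lesssim\hbar^{-k'/(k'+1)}(\cD+\hbar\cN).
\]
For small $\hbar_0$ the last term can be absorbed, which gives
\begin{equation}\label{uncert}
\hbar\cN\lesssim\hbar^{1/(k'+1)}\cD.
\end{equation}

\smallskip
\noindent\emph{Step 2: a positive commutator.}
Regard $A=A(\bar r)$ and $B=B(\bar r)$ as functions of $x$. Since $s\leq\ep$, their $x$-derivatives of order $i\geq1$ are $O(\ep\jb x^{-i})$, with constants independent of $\ep$. Define
\[
L=\hat\xi A\hat\xi-W(x),\qquad W(0)=0,\quad W'(x)=x^{k-1}B.
\]
Because $s^k=\vt^2$ and $v$ is supported in $|r|<\ep$, we have $\tilde Hv=(\vt^2L+Q_0)v$. Let
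\[
G=\Op\big(\varphi(x)\arctan\xi\big).
\]
This operator is bounded and self-adjoint. Its symbol is scalar, so it commutes with $Q_0$. For this reason the dynamics on $N$ plays no role.

In this step all operators are paired with $\cH$-valued functions, so we compress $A$, $B$ and $W$ to $\cH$. The Weyl symbol of $L$ is $A\xi^2-W+\hbar^2A''/4$. Since $G$ has a scalar symbol, the terms of even order in the commutator cancel. The terms of third order lie in $S(\jb x^{k-1}\jb\xi^{-2})$, because the $i$th derivative of $\arctan\xi$ is $O(\jb\xi^{-1-i})$ for $i\geq1$. Hence
\[
\frac i\hbar[L,G]=\Op\big(c_1^2A+c_2^2B-e\big)+\hbar^2\Op(S(m)),\qquad e=A'\varphi(x)\xi^2\jb\xi^{-2}.
\]
We have $e\in\ep S(\jb x^{-1})$, and $e$ contains the factor $\xi^2$. By \eqref{mlower}, both $\chi_0e/c_1^2$ and $(1-\chi_0)e/(c_1^2+c_2^2)$ therefore lie in $\ep S(1)$. Thus
\[
c_1^2A+c_2^2B-e=c_1^2A_1+c_2^2A_2,\qquad A_1-A,\ A_2-B\in\ep S(1),
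\]
where $A_1,A_2$ have self-adjoint values. We now fix $\ep$ so small that $\Op(A_1),\Op(A_2)\geq c>0$.

As $c_i$ is scalar, the first order terms in $\Op(c_i)\Op(A_i)\Op(c_i)$ cancel. This product therefore equals $\Op(c_i^2A_i)$ modulo $\hbar^2\Op(S(m))$. By \eqref{uncert}, for small $\hbar_0$,
\[
\Big\langle\frac i\hbar[L,G]v,v\Big\rangle\geq c\cD^2-C\hbar^2\cN^2\gtrsim\cD^2.
\]
Since $h/(\vt^2\hbar)=T$, equation \eqref{veq} yields
\[
\cD^2\lesssim T\,\big|\langle F'+(1-Z)F_1,Gv\rangle\big|.
\]

The pairing with $F'$ is $O(\Phi)$ by \eqref{veq}. For the other term, write
\[
\langle(1-Z)F_1,Gv\rangle=\langle(1-Z)F_1,G(1-Z')v\rangle+\langle F_1,(1-Z)^*GZ'v\rangle.
\]
The $i$-fold commutators of $G$ with $r$ and with $\hr$ are $O((h/\vt)^i)$ and $O((h/s)^i)$, respectively. Both $h/\vt$ and $h/s$ are $O(h^{2/(k+2)})$. The symbols of $1-Z$ and $Z'$ have separated supports, so $(1-Z)^*GZ'=O(h^\infty)$. By \eqref{F1}, both terms are $O(\Phi)$. We conclude that
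\begin{equation}\label{Dbound}
\cD^2\lesssim T\Phi.
\end{equation}

\smallskip
\noindent\emph{Step 3: the pieces.}
The symbol $\Omega^{1/2}\beta(\xi)$ lies in $S(m^{1/2})$. If $\beta=\beta_\pm$, it vanishes near the origin, so \eqref{division} and \eqref{uncert} give $\|\Omega^{1/2}w\|\lesssim\cD$. If $\vt=\vt_0$, then $\hbar\sim1$, and $\|\Omega^{1/2}w\|\lesssim\cN\lesssim\cD$ by \eqref{uncert}. With \eqref{Dbound}, this proves the first bound in \eqref{shelleq}.

Since $\vt\leq\ep/8$, we have $\beta(\hat\xi)Z=\beta(\hat\xi)\psi(4r/\ep)$. We may therefore take
\[
f_1=\beta(\hat\xi)F',\qquad f_2=\beta(\hat\xi)\big(1-\psi(4r/\ep)\big)F_1+h^{-1}[\tilde H,\beta(\hat\xi)]v.
\]
The bound for $f_1$ follows from \eqref{veq}. The operator $\Omega^{-1/2}\beta(\hat\xi)\Omega^{1/2}$ is bounded, and $\Omega^{-1}\lesssim s^{k-1}=\vt/T$ for $|r|\geq\ep/8$. With \eqref{F1}, this handles the first term of $f_2$.

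For the second term, write $\tilde H=Q_0+\vt^2(\hat\xi A\hat\xi-\tilde W(x))$. Then $\tilde W'\in S(\Omega)$, with values in the operators from $\cH$ to $L^2(N)$, and
\[
\Omega^{-1/2}[\tilde H,\beta(\hat\xi)]
=i\vt^2\hbar\Op\big(\Omega^{-1/2}(A'\xi^2-\tilde W')\beta'(\xi)\big)+\vt^2\hbar^2\Op(S(m^{1/2})).
\]
The displayed symbol lies in $S(m^{1/2})$ and vanishes near the origin. By \eqref{division} and \eqref{uncert},
\[
h^{-1}\|\Omega^{-1/2}[\tilde H,\beta(\hat\xi)]v\|\lesssim\cD/T.
\]
The last bound in \eqref{shelleq} now follows from \eqref{Dbound}.
\end{proof}

There are $O(\log\la)$ pieces, and $T\lesssim\la^\kappa$ for each of them. By \eqref{far}, \eqref{decomp} and Proposition~\ref{shell}, we have $Y^2\lesssim\la^\kappa(\log\la)^2\Phi$. Since $\kappa<1$, this gives $hY^2\leq\Phi/2$ for large $\la$. Hence
\begin{equation}\label{Phi}
\Phi\lesssim\delta.
\end{equation}

\subsection{Estimate on slabs}
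We next show that the mass of a piece cannot concentrate in $r$. Let
\[
\ell=\max(\vt,h/\vt).
\]
This is the larger of the normal distance traveled in unit time and the normal wavelength. Note that $\ell\lesssim s$ and $\ell^2\geq h$. Choose a real $\zeta\in\mathcal S(\R)$ with $\zeta\geq1$ on $[0,1]$ and $\operatorname{supp}\hat\zeta\subset[-1/8,1/8]$. Put $\zeta_j(r)=\zeta(r/\ell-j)$ for $j\in\mathbb Z$. Multiplication by $\zeta_j$ enlarges the $\hr$-spectrum of a function by at most $\vt/8$. For a function $z$ on $\tilde M$, define
\[
\cE(z)=\|z\|^2+\la\|z\|\,\|(\tilde H-1)z\|.
\]

\begin{proposition}\label{slab}
For each piece $w$ at scale $\vt$ and for $2\leq q\leq\infty$,
\begin{equation}\label{slabeq}
\big\|\big(\cE(\zeta_jw)\big)_{j}\big\|_{\ell^{q/2}(\mathbb Z)}\lesssim\delta\,(\ell/\vt)^{1-2/q}\,T^{2/q}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\nu_j=\sum_{i=0}^2\|\zeta^{(i)}(r/\ell-j)w\|^2$. We claim that
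\begin{equation}\label{nu}
\sum_j\nu_j\lesssim T\delta,\qquad\sup_j\nu_j\lesssim\delta\ell/\vt.
\end{equation}
The first bound follows from \eqref{shelleq} and \eqref{Phi}. When $\vt=\vt_0$ it implies the second, because then $s\sim h/\vt\leq\ell$.

Now suppose $w=\beta_\pm(\hr/\vt)v$, and consider the current
\[
J(r)=\operatorname{Re}\langle A(\bar r)\hr w(r),w(r)\rangle_{L^2(N)}.
\]
Since $A(\bar r)$ and $Q(\bar r)$ are self-adjoint,
\[
J'(r)=-h^{-1}\operatorname{Im}\langle(\tilde H-1)w(r),w(r)\rangle_{L^2(N)}.
\]
As $w$ is a Schwartz function of $r$, Proposition~\ref{shell} gives
\begin{equation}\label{current}
\sup_r|J(r)|\leq\|f_1\|\,\|w\|+\|\Omega^{-1/2}f_2\|\,\|\Omega^{1/2}w\|\lesssim\delta.
\end{equation}
The factors of $T$ cancel in this product.

Let $\eta(r)=\zeta^{(i)}(r/\ell-j)$ and $z=\eta w$. The $\hr$-spectrum of $z$ lies in $\pm[\vt/8,2\vt]$. Thus $\pm\hr z=\vt\,b(\hr/\vt)^2z$, where $b\in C_0^\infty(\R)$ is real and equals $|\xi|^{1/2}$ on $\pm[1/8,2]$. Since $A(\bar r)\geq c$ and $[A(\bar r),b(\hr/\vt)]=O(h/\vt)=o(1)$, we obtain
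\[
\vt\|z\|^2\lesssim\big|\operatorname{Re}\langle A(\bar r)\hr z,z\rangle\big|=\Big|\int\eta^2J\,dr\Big|\lesssim\ell\delta.
\]
The equality holds because $\eta$ is real. This proves \eqref{nu}.

Expanding the commutator, and using that $\hr$ has size $O(\vt)$ on $\zeta_j'w$, we find
\[
\|[\tilde H,\zeta_j]w\|\lesssim h\Big(\frac\vt\ell+\frac h\ell+\frac h{\ell^2}\Big)\nu_j^{1/2}\lesssim h\nu_j^{1/2}.
\]
Therefore
\[
\cE(\zeta_jw)\lesssim\nu_j+\nu_j',\qquad\nu_j'=\|\zeta_jw\|\big(\|\zeta_jf_1\|+\|\zeta_jf_2\|\big).
\]
Since $\ell\lesssim s$, we have $\sum_j\jb{j\ell/s}^{\pm(k-1)}\zeta_j^2\lesssim\Omega^{\pm1}$. By Cauchy--Schwarz and \eqref{shelleq}, it follows that $\sum_j\nu_j'\lesssim\delta$. Interpolating the two bounds in \eqref{nu}, and noting that $\ell/\vt\geq1$ and $T\geq1$, we obtain \eqref{slabeq}.
\end{proof}

\section{Spectral projection estimates}

\subsection{From spectral windows to quasimodes}
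We will use the following standard argument several times.

\begin{lemma}\label{quasi}
Let $\mathsf P\geq0$ be self-adjoint on an $L^2$ space, let $S:L^2\to L^q$, and let $0\leq\delta_0\leq1$. Suppose that
\[
\|S\|_{2\to q}^2\lesssim\Lambda\la,\qquad\|S\one_{[\tau,\tau+d]}(\mathsf P)\|_{2\to q}^2\lesssim\Lambda d
\]
for $\la/4\leq\tau\leq4\la$ and all positive $d\in[\delta_0,1]$. Then
\[
\|Sz\|_q^2\lesssim\Lambda\big(\delta_0\|z\|^2+\la\|z\|\,\|(h^2\mathsf P^2-1)z\|\big).
\]
\end{lemma}
\begin{proof}
We have $\|S\one_{[\la-d,\la+d]}(\mathsf P)\|_{2\to q}^2\lesssim\Lambda d$ for all positive $d\geq\delta_0$. This follows from the second hypothesis and orthogonality if $d\leq\la/2$, and from the first hypothesis otherwise. Take any $d>\delta_0+\|(\mathsf P-\la)z\|/\|z\|$. For $i\geq1$, the part of $z$ where $|\mathsf P-\la|\sim2^id$ has norm $O(2^{-i}\|z\|)$. Hence
\[
\|Sz\|_q\lesssim\sum_{i\geq0}(\Lambda2^id)^{1/2}2^{-i}\|z\|\lesssim(\Lambda d)^{1/2}\|z\|.
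\]
Finally, $|\tau-\la|\leq\la|h^2\tau^2-1|$ for $\tau\geq0$.
\end{proof}

On $M$ we combine this lemma with the semiclassical Sobolev bounds
\begin{equation}\label{sobolev}
\begin{aligned}
\|\psi(hP/4)z\|_q^2&\lesssim\la^{2\mu_n(q)+1}\|z\|^2,\\
\|(1-\psi(hP/4))z\|_q^2&\lesssim\la^{2\mu_n(q)+1}\|(h^2P^2-1)z\|_{H_h^n}^2.
\end{aligned}
\end{equation}
We also use Sogge's bound $\|\one_{[\tau,\tau+1]}(P)\|_{2\to q}\lesssim\tau^{\mu_n(q)}$. It holds on closed manifolds \cite{Sogge88}, uniformly over compact families of metrics, and on $M$ by \cite[Theorem 1.3(D)]{GHS} and \cite{HSTZ}.

\subsection{Estimate for small normal frequency}
For $q>q_c$, put
\[
\gamma_0=n-1-\frac{2(n+1)}q>0,\qquad\gamma=\min\Big(\gamma_0,1-\frac2q\Big).
\]
Comparing with the two branches of $\mu_{n-1}$, we find
\begin{equation}\label{match}
2\mu_n(q)-\frac\gamma2=2\mu_{n-1}(q)+\frac12-\frac1q.
\end{equation}

\begin{proposition}\label{local}
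Let $q_c<q\leq\infty$ and $\vt_0\leq\vt\leq1$. If $z\in\mathcal S(\R;\cH)$ has $\hr$-spectrum in $[-2\vt,2\vt]$, then
\[
\|z\|_{L^q(\tilde M)}^2\lesssim
\begin{cases}
\la^{2\mu_n(q)}\vt^\gamma\log(2/\vt)\,\cE(z),&\vt\geq h^{1/2},\\[2pt]
\la^{2\mu_{n-1}(q)}(\la\vt)^{1-2/q}\,\cE(z),&\vt<h^{1/2}.
\end{cases}
\]
\end{proposition}

\begin{proof}
The operator $\psi(Q_0/4)$ is the identity on $\cH$. It is uniformly bounded on every $L^p(N)$, and its $L^2\to L^q$ norm is $O(\la^{(n-1)(1/2-1/q)})$.

\smallskip
\noindent(i) $\vt<h^{1/2}$.

For fixed $r$, the operator $Q(\bar r)$ differs by $O(h^2)$ from a conjugate of $-h^2\Delta_{g_{\bar r}}$. Apply Sogge's bound on $(N,g_{\bar r})$ and Lemma~\ref{quasi}, with $S=\psi(Q_0/4)$ and $\delta_0=1$. This gives
\[
\|z(r)\|_{L^q(N)}^2\lesssim\la^{2\mu_{n-1}(q)}\big(\|z(r)\|^2+\la\|z(r)\|\,\|(Q(\bar r)-1)z(r)\|\big).
\]
We have $\|\hr A(\bar r)\hr z\|\lesssim(\vt^2+h\vt)\|z\|\lesssim h\|z\|$. Integrating in $r$, we obtain
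\[
\|z\|_{L^2_rL^q_y}^2\lesssim\la^{2\mu_{n-1}(q)}\cE(z).
\]
Bernstein's inequality in $r$ completes this case.

\smallskip
\noindent(ii) $\vt\geq h^{1/2}$.

Let $S=\psi(\hr/(4\vt))\psi(Q_0/4)$, so that $Sz=z$. By Bernstein's inequality,
\begin{equation}\label{Snorm}
\|S\|_{2\to q}^2\lesssim\la^{2\mu_n(q)+1}\vt^{1-2/q}.
\end{equation}
Choose an even nonnegative $\varrho\in\mathcal S(\R)$ with $\varrho\geq1$ on $[-1,1]$ and with $\hat\varrho$ supported in a sufficiently small neighborhood of zero. For $\tau\sim\la$, put
\[
E=\varrho(\tilde P-\tau)+\varrho(\tilde P+\tau)=\frac1\pi\int\hat\varrho(t')e^{i\tau t'}\cos(t'\tilde P)\,dt'.
\]
Then $E\geq\one_{[\tau,\tau+1]}(\tilde P)$. By duality and Lemma~\ref{quasi} with $\delta_0=1$, it suffices to prove
\begin{equation}\label{SES}
\|SES\|_{q'\to q}\lesssim\la^{2\mu_n(q)}\vt^\gamma\log(2/\vt).
\end{equation}

Using a smooth dyadic partition in $t'$, write $E=E_0+\sum_tE_t$. Here $E_0$ comes from $|t'|\lesssim h$, and $E_t$ comes from $|t'|\sim t$ for dyadic $t\geq h$. We have $\|E_0\|_{2\to2}\lesssim h$ and $\|E_t\|_{2\to2}\lesssim t$. By \eqref{Snorm}, the term $SE_0S$ satisfies \eqref{SES}.

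Let $d$ be the distance on $\tilde M$. By finite propagation speed and the Hadamard parametrix \cite{SoggeH}, the kernel of $E_t$ is supported where $d\lesssim t$ and equals
\begin{equation}\label{kernel}
(\la/t)^{\frac{n-1}2}\sum_\pm e^{\pm i\tau d}a_\pm+O(t^{1-n}).
\end{equation}
The amplitudes $a_\pm$ are supported where $d\sim t$ and satisfy $|\nabla^ia_\pm|\lesssim t^{-i}$. We claim that
\begin{equation}\label{sup}
\|SE_tS\|_{1\to\infty}\lesssim(\la/t)^{\frac{n-2}2}\min\big(\la\vt,(\la/t)^{1/2}\big).
\end{equation}
The second alternative is immediate, since $S$ is bounded on $L^1$ and on $L^\infty$.

For the first alternative, it is enough to bound the kernel of $\psi(\hr/(4\vt))E_t$. The cutoff is a convolution in $r$ with a function whose supremum and total variation are $O(\la\vt)$. The remainder in \eqref{kernel} thus contributes $O(\la\vt\,t^{2-n})$, which is acceptable because $\la t\geq1$. For the main term, fix $y$ and $(r',y')$, and put
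\[
\phi(\theta)=t^{-1}d\big((r'+t\theta,y),(r',y')\big).
\]
Where $d\sim t$, we have $|\theta|\lesssim1$, and all derivatives of $\phi$ are bounded. The squared distance has positive definite Hessian near the diagonal, so $(\phi^2)''\gtrsim1$. Hence $|\phi'|+|\phi''|\gtrsim1$. By van der Corput's lemma, the convolution of $e^{\pm i\tau d}a_\pm$ is $O(\la\vt\cdot t(\la t)^{-1/2})$. This proves \eqref{sup}.

Interpolating \eqref{sup} with the $L^2$ bound gives
\[
\|SE_tS\|_{q'\to q}\lesssim\la^{2\mu_n(q)}(\la t)^{\frac nq-\frac{n-2}2}\min\big(\vt,(\la t)^{-1/2}\big)^{1-\frac2q}.
\]
For $\la t\geq\vt^{-2}$, the right side equals $\la^{2\mu_n(q)}(\la t)^{-\gamma_0/2}$, and these terms sum to $O(\la^{2\mu_n(q)}\vt^{\gamma_0})$. For $1\leq\la t\leq\vt^{-2}$, the right side is monotone in $t$. Each of these $O(\log(2/\vt))$ terms is therefore at most the larger endpoint value, which is $\la^{2\mu_n(q)}\vt^\gamma$. This proves \eqref{SES}.
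\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We estimate the terms of \eqref{decomp}. By Lemma~\ref{away} and \eqref{Phi},
\[
\|X_0u\|+\la\|(h^2P^2-1)X_0u\|_{H_h^n}\lesssim\delta^{1/2}.
\]
Apply Sogge's bound and Lemma~\ref{quasi} with $S=\psi(hP/4)$ and $\delta_0=1$. Together with \eqref{sobolev}, this gives $\|X_0u\|_q\lesssim\la^{\mu_n(q)}\delta^{1/2}$.

Let $w$ be a piece at scale $\vt$. Since $|w|\leq\sup_j|\zeta_jw|$, the quantity $\|w\|_q^2$ is at most the $\ell^{q/2}$ norm of the sequence $\|\zeta_jw\|_q^2$. We apply Proposition~\ref{local} to each $\zeta_jw$ and sum with Proposition~\ref{slab}. Recalling that $T=\vt^{2/k-1}$, we obtain
\begin{align}
\|w\|_q^2&\lesssim\delta\,\la^{2\mu_n(q)}\,\vt^{\gamma-\frac2q(1-\frac2k)}\log(2/\vt),&&\vt\geq h^{1/2},\label{shallow}\\
\|w\|_q^2&\lesssim\delta\,\la^{2\mu_{n-1}(q)}\,\vt^{-1+\frac4{kq}},&&\vt<h^{1/2}.\label{deep}
\end{align}

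The exponent of $\vt$ in \eqref{deep} is negative. The sum of the $L^q$ norms of these pieces is therefore controlled by the bound at $\vt_0\sim h^{k/(k+2)}$, which is $O(\la^{\sigma(q)}\delta^{1/2})$.

If the exponent of $\vt$ in \eqref{shallow} is positive, the norms of the remaining pieces sum to $O(\la^{\mu_n(q)}\delta^{1/2})$. Otherwise $k\geq3$, and we evaluate \eqref{shallow} at $\vt=h^{1/2}$. By \eqref{match}, the square of the sum is then at most a constant times
\[
\delta\,\la^{2\mu_{n-1}(q)+\frac12(1-\frac4{kq})}(\log\la)^3.
\]
This is $O(\la^{2\sigma(q)}\delta)$, because $\frac12<\frac k{k+2}$. We have proved \eqref{maineq}.

Finally, suppose that $M$ is asymptotically Euclidean and $q<\infty$. Then there is $\chi\in C_0^\infty(M)$ such that, whatever the trapping,
\[
\|(1-\chi)\,dE_P(\tau)\,(1-\chi)\|_{q'\to q}\lesssim\tau^{2\mu_n(q)},\qquad\tau\gg1.
\]
This is \cite[Theorem 1.3(C)]{GHS} for $n\geq3$ and \cite[Proposition 3.3]{Zhang} for $n=2$. Integrating over $[\la,\la+\delta]$ and using $TT^*$, we get
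\[
\|(1-\chi)\one_{[\la,\la+\delta]}(P)\|_{2\to q}\lesssim\la^{\mu_n(q)}\delta^{1/2}.
\]
Adding this to \eqref{maineq} removes the cutoff and completes the proof.\qed

\section{Sharpness and nonpositively curved cylinders}

\subsection{Proof of Theorem~\ref{sharp}}
On a circle or a round sphere, there are $L^2$-normalized eigenfunctions $e_\la$ with eigenvalue $\la^2\to\infty$ and $\|e_\la\|_q\gtrsim\la^{\mu_{n-1}(q)}$. One takes exponentials on the circle, and zonal or highest weight harmonics on the sphere. In the notation of Subsection 2.2, put
\[
z=\psi(r/s)e_\la(y),\qquad s=h^{2/(k+2)}.
\]
Since $Q_0e_\la=e_\la$,
\[
(h^2P^2-1)z=\hr A(r)\hr z+(Q(r)-Q_0)z+h^2Vz.
\]
The coefficients of $Q(r)-Q_0$ vanish to order $k$ at $r=0$, and $h^2/s^2=s^k=h\la^{-\kappa}$. Therefore
\[
\|(h^2P^2-1)z\|_{H_h^n}\lesssim h\la^{-\kappa}\|z\|.
\]
Apply Lemma~\ref{quasi} with $S=\chi\psi(hP/4)$, $\Lambda=\la^{2a}$ and $\delta_0=0$, and estimate $z-Sz$ by \eqref{sobolev}. This gives $\|z\|_q^2\lesssim\la^{2a-\kappa}\|z\|^2$. On the other hand,
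\[
\|z\|_q^2\gtrsim s^{-(1-2/q)}\la^{2\mu_{n-1}(q)}\|z\|^2.
\]
Letting $\la\to\infty$, we conclude that
\[
2a\geq2\mu_{n-1}(q)+\kappa+\frac2{k+2}\Big(1-\frac2q\Big)=2\sigma(q).
\]
This proves the theorem.\qed

\medskip
For $q=2$ the argument works with the eigenfunctions of any $(N,g_0)$. Thus the loss $\la^\kappa$ in the local $L^2$ bound for the spectral measure, and hence for the resolvent, occurs on every manifold covered by Theorem~\ref{main}.

\subsection{Proof of Theorem~\ref{cyl}}
Since the curvature is nonpositive and $N$ generates $\pi_1(M)$, Fermi coordinates about $N$ are global. In these coordinates,
\[
g=dr^2+f(r,y)^2dy^2,\qquad f(0,y)=1,\quad\partial_rf(0,y)=0,\quad\partial_r^2f\geq0.
\]
The curvature is $-\partial_r^2f/f$, so $k$ is the order to which $f-1$ vanishes on $N$.

If $k=\infty$, Theorem~\ref{sharp} applies with every finite order. As the order tends to infinity, $\sigma(q)\to\frac12>\mu_2(q)$. This proves (3).

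Suppose $k<\infty$. Then $f=1+b(y)r^k+O(r^{k+1})$ with $b\not\equiv0$. Since $f\geq1$, the integer $k$ is even and $b\geq0$. If $k\geq4$, then $\sigma(q)>\mu_2(q)$ for $2\leq q<2k+2$, so Theorem~\ref{sharp} gives the necessity in (2). It remains to check the hypotheses of Theorem~\ref{main}.

The function $|r|$ is convex along geodesics, so it is constant along a trapped one. If $\{r=c\}$ were a geodesic with $c\neq0$, then $\partial_rf(c,\cdot)=0$. Convexity would force $f=1$ between $0$ and $c$, contradicting $k<\infty$. Thus $K=S^*N$.

The coefficient $b$ may have zeros, so Fermi coordinates need not satisfy \eqref{order}. We use a different foliation. The geodesic curvature of a graph $r=U(y)$, signed by the first variation of length in the direction of increasing $r$, is
\[
k_g=\frac{\partial_rf}{(f^2+U'^2)^{1/2}}-\frac1f\,\frac d{dy}\bigg(\frac{U'}{(f^2+U'^2)^{1/2}}\bigg).
\]
If $k\geq4$, let $\bar b>0$ be the mean of $b$, and let $\phi$ be a periodic solution of $\phi''=k(b-\bar b)$. The graphs $U=t+t^{k-1}\phi(y)$ then have
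\[
k_g=k\bar b\,t^{k-1}+O(t^k).
\]
If $k=2$, let $\phi>0$ be the first periodic eigenfunction of $-d^2/dy^2+2b$. Its eigenvalue $\Lambda_1$ is positive, because $b\geq0$ and $b\not\equiv0$. The graphs $U=t\phi(y)$ then have
\[
k_g=\Lambda_1\phi\,t+O(t^2).
\]

In both cases the graphs foliate a neighborhood of $N$, and $k_g$ is $t^{k-1}$ times a smooth positive function there. Transporting the coordinate $y$ along the orthogonal trajectories of this foliation, we obtain
\[
g=\alpha^2dt^2+g_t,\qquad\partial_tg_t=2\alpha k_g\,g_t.
\]
So $N$ has order $k$. Since $q(2,k)=2k+2$, Theorem~\ref{main} gives (1) and the sufficiency in (2).\qed

\end{document}
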